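\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\ls}{\lambda^\star}
\newcommand{\nrm}[2]{\|{#1}\|_{#2}}

\title[Sharp interpolation inequalities in $\mathrm W^{1,p}$]{Sharp interpolation inequalities in $\mathrm W^{1,p}(\Sp^d)$\\ and on manifolds with positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal constant in a family of interpolation inequalities in $\mathrm W^{1,p}(\Sp^d)$, for any $p>2$ and in any dimension. The family contains an $\mathrm L^p$ logarithmic Sobolev inequality, and its optimal constant is that of the $\mathrm L^p$--$\mathrm L^2$ Poincar\'e inequality. The same inequalities hold on closed manifolds with $\mathrm{Ric}\ge d-1$, and among these the constant is optimal only on the sphere. The range of exponents is explicit and reduces to the range of Bakry and \'Emery as $p\to2$. In contrast with the case $p=2$, the result fails near the critical Sobolev exponent. Optimal Onofri, transport and Keller--Lieb--Thirring inequalities follow. The proof is a \emph{carr\'e du champ} computation in a coordinate in which the monotone solutions of the Euler--Lagrange equation turn out to be convex.
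\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

This paper extends to $p>2$ the sharp logarithmic Sobolev and interpolation inequalities on the sphere obtained for $p=2$ in \cite{MW,BE1,BE2,BVV,Beckner}. For $p=2$ the optimal constant is the spectral gap, and the same constant is admissible on any manifold whose Ricci curvature is at least that of the sphere. The case $p>2$ was taken up on the circle by Dolbeault, Garc\'ia-Huidobro and Man\'asevich in \cite{DGM}. They enclosed the optimal constant between two distinct nonlinear eigenvalues. They left open whether it equals the larger one, which comes from an expansion around the constant functions, and whether a \emph{carr\'e du champ} method can reach it. We prove that this expansion gives the optimal constant in every dimension, for an explicit range of exponents, and we obtain the corresponding comparison theorem under a lower Ricci bound.

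Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\ge2$ with $\mathrm{Ric}\ge(d-1)\,g$. We also allow $M=\Sp^1$ and $d=1$. The norms $\nrm\cdot r$ are taken with respect to the normalized volume measure $d\sigma$, and $p'=p/(p-1)$. For a given $p>2$, the \emph{entropy} is defined by
\[
\E_q[u]:=\frac{\nrm uq^2-\nrm up^2}{q-p}\quad\mbox{if }q\neq p\,,\qquad
\E_p[u]:=\frac2p\,\nrm up^{2-p}\int_M|u|^p\log\frac{|u|}{\nrm up}\,d\sigma\,,
\]
with $\E_p[0]=0$. On the sphere, we consider the Poincar\'e constant
\[
\ls:=\inf\left\{\frac{\nrm{\nabla v}p^2}{\nrm v2^2}\,:\,v\in\mathrm W^{1,p}(\Sp^d)\setminus\{0\}\,,\ \int_{\Sp^d}v\,d\sigma=0\right\}.
\]
Finally, we define an effective dimension and an exponent by
\[
D:=d+\frac{(d-1)\,(p-2)}{2\,(p-1)}\,,\qquad
p^\#:=\begin{cases}\dfrac{p\,(4\,D^2+p)}{(2\,D-p)^2}&\mbox{if }p<2\,D\,,\\[6pt]+\infty&\mbox{if }p\ge2\,D\,.\end{cases}
\]
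Our main result is the following.

\begin{theorem}\label{Thm:Main}
Assume that $p\in(2,+\infty)$, $q\in[1,+\infty)$ and $q\le p^\#$. Then
\begin{equation}\label{Main}
\nrm{\nabla u}p^2\ge\ls\,\E_q[u]\quad\forall\,u\in\mathrm W^{1,p}(M)\,.
\end{equation}
The constant $\ls$ is optimal if and only if $M$ is isometric to $\Sp^d$. If $q>1$, equality holds only for constant functions.
\end{theorem}

We always have $p^\#>p$, so the theorem contains the sharp $\mathrm L^p$ \emph{logarithmic Sobolev inequality} for all $p>2$ and all $d$. If $p\ge3\,d-1$, then $p^\#=+\infty$ and there is no restriction on $q$. In particular the question of \cite{DGM}, which is the case $d=1$, has a positive answer. At $p=2$ the formula for $p^\#$ gives the Bakry--\'Emery exponent $(2\,d^2+1)/(d-1)^2$ of \cite{BE2}. If $p<2\,D$, then
\begin{equation}\label{Range}
\frac1{3\,d}<\frac1{2\,D}\le\frac1p-\frac1{p^\#}=\frac{4\,D+1-p}{4\,D^2+p}<\frac1D\le\frac1d\,,
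\end{equation}
while no inequality like \eqref{Main} can hold if $\frac1p-\frac1q>\frac1d$. For $p=2$ and $d\ge3$, the spectral gap remains the optimal constant up to the critical exponent \cite{BVV,Beckner}. This is never so for $2<p<d$.

\begin{proposition}\label{Prop:Critical}
Assume that $2<p<d$ and let $p^*=d\,p/(d-p)$. If $q\le p^*$ is close enough to $p^*$, then \eqref{Main} is false on $\Sp^d$.
\end{proposition}

Let us compare with earlier results. The $\mathrm L^2$ logarithmic Sobolev inequality applied to $|u|^{p/2}$, followed by H\"older's inequality as in \cite{AS}, gives \eqref{Main} for $q=p$ with $d$ in place of $\ls$. This is not optimal, because $d<\ls<d+1$. As far as we know, the optimal constant had not been identified for any $p>2$, $d\ge2$ and subcritical $q$. The comparison theorem for the first eigenvalue of the $p$-Laplacian is in \cite{Matei}. At the critical exponent, the literature deals with inequalities in which the gradient carries the Euclidean Sobolev constant: see \cite{Aubin,Druet} and, for recent results on the sphere, \cite{ZZ}. On the side of the equations, Ma, Wei, Wu and Zhu \cite{MWWZ} have shown that $-\Delta_pu+\lambda\,u^{p-1}=u^{q-1}$ has non-constant positive solutions for \emph{every} $\lambda>0$ if $2<p<q<p^*$. For $p>2$, rigidity therefore has to be understood as a bound on the size of the solutions, as in \cite{DGM} and in Proposition~\ref{Prop:Rigidity} below.

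The optimal function $v$ for $\ls$ is not explicit if $d\ge2$. After symmetrization, we use it as a coordinate. For $p=2$ this is the usual reduction to the ultraspherical operator \cite{BE1,DEKL}. In this coordinate the energy is weighted by the Stein kernel of the law of $v$, a standard tool for Poincar\'e inequalities (see for instance \cite{Saumard}). Three facts then give the result: a differential inequality for this kernel, the convexity in $v$ of the monotone solutions of the Euler--Lagrange equation, and an identity of \emph{carr\'e du champ} type.

The plan is as follows. Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Proof}, where the three facts are Lemmas~\ref{Lem:Kernel}, \ref{Lem:Convex} and~\ref{Lem:CDC}. Section~\ref{Sec:Further} contains the extension to metric measure spaces, the Onofri, transport and spectral inequalities, and the proof of Proposition~\ref{Prop:Critical}. Section~\ref{Sec:Open} lists what remains open. Two technical points are left to the appendices.

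\section{Proof of the main result}\label{Sec:Proof}

We assume that $p>2$, $1<q<+\infty$ and $q\le p^\#$. The case $q=1$ will follow by continuity. By \eqref{Range}, or because $p>d$ if $p\ge2\,D$, we can fix an exponent
\begin{equation}\label{r}
r>\max\{p,q\}\quad\mbox{such that}\quad\frac1p-\frac1r<\frac1d\,.
\end{equation}

\subsection{A one-dimensional variational problem}\label{Sec:Var}

On $X=(-\pi/2,\pi/2)$ we consider the probability density $m(x)=c_d\cos^{d-1}x$, which is the law of the latitude on $\Sp^d$. Norms and entropies of functions on $X$ are taken with respect to $m\,dx$. We denote by $\W$ the space of locally absolutely continuous functions $u$ with $u,u'\in\mathrm L^p(m\,dx)$. It is compactly embedded in $\mathrm L^r(m\,dx)$: see Lemma~\ref{Lem:App}. In all the one-dimensional statements, $d\ge1$ may be any real number.

For a function $u$ on $M$ or on $X$, let $u_*$ be the nondecreasing function on $X$ which has the same distribution as $|u|$, so that $\E_q[u_*]=\E_q[u]$. We shall use the P\'olya--Szeg\H o inequalities
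\begin{equation}\label{PS}
\nrm{u_*'}p\le\nrm{u'}p\quad\forall\,u\in\W\,,\qquad b\,\nrm{u_*'}p\le\nrm{\nabla u}p\quad\forall\,u\in\mathrm W^{1,p}(M)\,,
\end{equation}
where
\[
b:=\left(\frac{\int_0^{\pi/2}\cos^{d-1}x\,dx}{\int_0^{\mathrm{diam}(M)/2}\cos^{d-1}x\,dx}\right)^{1/d}\ge1\,.
\]
Both are standard consequences of the co-area formula and of an isoperimetric inequality, see \cite{BM,Matei}. For the first one, half-lines are isoperimetric for an even log-concave density \cite{Bobkov}. For the second one, the isoperimetric profile of $M$ is at least $b$ times that of $\Sp^d$, by the refinement \cite{BBG} of the L\'evy--Gromov inequality. By Cheng's theorem \cite{Cheng}, $b>1$ unless $M$ is isometric to $\Sp^d$.

Given $c>0$, let us set
\[
F(s):=c\,s^{p-1}\,\mathsf L(s)\quad\mbox{with}\quad\mathsf L(s):=\int_1^st^{q-p-1}\,dt\quad\mbox{for }s>0\,,
\]
and $F(0)=0$. This function is continuous, negative on $(0,1)$ and positive on $(1,+\infty)$. It satisfies
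\begin{equation}\label{Fprime}
F'(s)=c\,s^{p-2}\,\big(1+(q-1)\,\mathsf L(s)\big)=c\,s^{p-2}+(q-1)\,\frac{F(s)}s\,.
\end{equation}
By a \emph{monotone solution} we mean a bounded, nonnegative, nondecreasing and non-constant function $u\in\W\cap C^1(X)$ such that
\begin{equation}\label{EL}
m(x)\,u'(x)^{p-1}=\int_x^{\pi/2}F(u)\,m\quad\forall\,x\in X\,,\qquad\int_XF(u)\,m=0\,.
\end{equation}
This is the equation $-\Delta_pu=F(u)$ for functions of the latitude.

\begin{proposition}\label{Prop:Var}
Let $\lambda>0$. If some non-constant function of $\W$ satisfies $\nrm{u'}p^2\le\lambda\,\E_q[u]$, then there are a constant $c>0$ and a monotone solution $u$ such that
\begin{equation}\label{cSmall}
c\,\nrm up^{p-2}\le\lambda\,\nrm{u'}p^{p-2}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar q=\max\{p,q\}$ and
\[
\mathsf m:=\sup\big\{\E_q[u]-\lambda^{-1}\,\nrm{u'}p^2\,:\,u\in\W\,,\ \nrm u{\bar q}=1\big\}\ge0\,.
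\]
If $\nrm u{\bar q}=1$, we have $\E_q[u]\le1/|q-p|$ for $q\neq p$, and $\E_p[u]\le\frac{2\,r}{p\,(r-p)}\log\nrm ur$ by Jensen's inequality. Maximizing sequences are therefore bounded in $\W$, and $\mathsf m$ is achieved by compactness. If $\mathsf m>0$, no maximizer is constant. If $\mathsf m=0$, the function given by the assumption is a maximizer once normalized. By \eqref{PS} we obtain in both cases a non-constant maximizer $u$ which is nonnegative and nondecreasing. Notice that $|q-p|\,\mathsf m<1$.

The function $u$ is a free critical point of $\E_q[u]-\lambda^{-1}\,\nrm{u'}p^2-\mathsf m\,\nrm u{\bar q}^2$. Hence $\int_X(u')^{p-1}\varphi'\,m=\int_Xf(u)\,\varphi\,m$ for all $\varphi\in\W$, where
\[
f(s)=\frac{\beta\,s^{q-1}-c\,s^{p-1}}{q-p}\quad\mbox{if }q\neq p\,,\qquad f(s)=s^{p-1}\,(c\,\log s+\beta)\quad\mbox{if }q=p\,,
\]
and
\[
c=\lambda\,\frac{\nrm{u'}p^{p-2}}{\nrm up^{p-2}}\,\big(1-(p-q)_+\,\mathsf m\big)>0\,.
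\]
The constant $\beta$ is positive if $q\neq p$. Indeed it equals $\lambda\,\nrm{u'}p^{p-2}\,(1-(q-p)\,\mathsf m)$ if $q>p$, and $\lambda\,\nrm{u'}p^{p-2}\,\nrm uq^{2-q}$ if $q<p$. Multiplying $u$ by a positive number changes neither $c$ nor the ratio $\nrm{u'}p/\nrm up$, and allows us to take $f=F$. The weak equation gives \eqref{EL}, so that $u\in C^1(X)$, and $u$ is bounded by Lemma~\ref{Lem:App}.
\end{proof}

\subsection{The Poincar\'e profile as a coordinate}\label{Sec:Poincare}

Let us minimize $\nrm{v'}p/\nrm v2$ among the nonzero odd functions of $\W$. By Lemma~\ref{Lem:App} there is a minimizer, and we can take it nonnegative on $(0,\pi/2)$. Since $p\neq2$, a suitable multiple $v$ of it solves
\begin{equation}\label{v}
m(x)\,|v'(x)|^{p-2}\,v'(x)=\int_x^{\pi/2}v\,m\quad\forall\,x\in X\,.
\end{equation}
It follows that $v'>0$ and that $v$ is smooth in $X$. By Lemma~\ref{Lem:App} again, $\ell:=\sup v$ is finite. From now on, we set
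\begin{equation}\label{lambda}
\Sigma:=\nrm v2^2=\nrm{v'}p^p\quad\mbox{and}\quad\lambda:=\frac{\nrm{v'}p^2}{\nrm v2^2}=\Sigma^{\frac2p-1}\,.
\end{equation}
We shall see in Section~\ref{Sec:End} that $\lambda=\ls$. The function $\psi:=(v')^{p-1}$ is even and positive, and it solves
\begin{equation}\label{psi}
-\,\psi'+(d-1)\,\psi\,\tan x=v\,.
\end{equation}
As $x\to\pm\pi/2$, we read from \eqref{v} and \eqref{psi} that $\psi=O(\cos x)$ and $\psi'=O(1)$.

We now take $y=v(x)\in I:=(-\ell,\ell)$ as a variable and denote $d/dy$ by a dot. Three even, smooth and positive functions on $I$ are defined by
\[
\mu(y):=\frac{m(x)}{v'(x)}\,,\qquad\tau(y):=v'(x)^p\,,\qquad\nu(y):=\tau(y)\,\mu(y)=m(x)\,\psi(x)\,.
\]
Here $\mu$ is a probability density, $\int_I\nu\,dy=\Sigma$, and \eqref{v} means that
\begin{equation}\label{Stein}
\nu(y)=\int_y^\ell t\,\mu(t)\,dt\,.
\end{equation}
In other words, $\tau$ is the Stein kernel of $\mu$. Both $\tau$ and $\nu$ tend to $0$ at $\pm\ell$. If $u(x)=w(y)$, then
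\begin{equation}\label{Norms}
\nrm up^p=\int_I|w|^p\,\mu\,dy\quad\mbox{and}\quad\nrm{u'}p^p=\int_I|\dot w|^p\,\nu\,dy\,.
\end{equation}
We also need the even positive function
\[
G(y):=\int_y^\ell t\,\nu(t)\,dt\,.
\]

\begin{lemma}\label{Lem:Kernel}
We have $\dot\tau(y)\le-\,p'\,y/D$ on $[0,\ell)$, and $G\le\frac D{D+p'}\,\tau\,\nu$ on $I$.
\end{lemma}

\begin{proof}
Let $a=1/(p-1)\in(0,1)$ and $\gamma=2/(3-a)\in(0,1)$. These numbers satisfy
\[
\gamma\,(1-a)=2\,(1-\gamma)\quad\mbox{and}\quad D=1+\frac{d-1}\gamma\,.
\]
We compare $\psi$ with $\Psi(x):=\cos^\gamma x$ on $[0,\pi/2)$. Let
\[
\mathcal Lh:=\big(-h'+(d-1)\,h\,\tan x\big)'=-\,\frac{(m\,h')'}m+\frac{d-1}{\cos^2x}\,h\,.
\]
By \eqref{psi} we have $\mathcal L\psi=\psi^a$. A direct computation gives $\mathcal L\Psi=R\,\Psi^a$ with
\[
R=(\gamma+d-1)\,\frac{1+(1-\gamma)\tan^2x}{(1+\tan^2x)^{1-\gamma}}\,,
\]
and $R$ is increasing on $[0,\pi/2)$. The Wronskian $\omega:=m\,(\psi'\,\Psi-\psi\,\Psi')=m\,\Psi^2\,(\psi/\Psi)'$ vanishes at $0$, tends to $0$ at $\pi/2$, and satisfies
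\[
\omega'=m\,(\psi\,\mathcal L\Psi-\Psi\,\mathcal L\psi)=m\,\Psi\,\psi^a\,\big(R\,(\psi/\Psi)^{1-a}-1\big)\,.
\]
Suppose that $\{\omega>0\}$ has a component $(x_1,x_2)\subset(0,\pi/2)$. Then $\omega'(x_3)>0$ at some point $x_3\in(x_1,x_2)$. Since $R\,(\psi/\Psi)^{1-a}$ increases on $(x_1,x_2)$, we have $\omega'>0$ on $(x_3,x_2)$. This is impossible, because $\omega$ tends to $0$ at $x_2$.

Hence $\omega\le0$, that is, $\gamma\,\psi\,\tan x\le-\,\psi'$ on $[0,\pi/2)$. By \eqref{psi} this gives $v\le-\,D\,\psi'$. As $\tau=\psi^{p'}$, we have $\dot\tau=p'\,\psi'$, and the first claim follows. By \eqref{Stein}, the derivative of $\tau\,\nu$ is $(\dot\tau-y)\,\nu$. Thus, for $y\ge0$,
\[
\tau(y)\,\nu(y)=\int_y^\ell\big(t-\dot\tau(t)\big)\,\nu(t)\,dt\ge\Big(1+\frac{p'}D\Big)\,G(y)\,.
\]
The case $y<0$ follows by parity.
\end{proof}

\subsection{A convexity property}\label{Sec:Convex}

Let $u(x)=w(y)$ be a monotone solution and let $\phi:=\dot w^{p-1}$. Equation~\eqref{EL} becomes
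\begin{equation}\label{ELy}
\nu(y)\,\phi(y)=\int_y^\ell F(w)\,\mu=-\int_{-\ell}^yF(w)\,\mu\,.
\end{equation}
By \eqref{Stein} we have $\nu(y)\ge|y|\int_{|y|}^\ell\mu$, so that $\phi$ and $\dot w$ are bounded on $I$.

If $q<p$, the solution may vanish on an interval. For this reason we work on
\[
J:=\{y\in I\,:\,w(y)>0\}=(y_0,\ell)\,,\qquad y_0\in[-\ell,\ell)\,.
\]
Since $w$ is continuous and not constant, $F(w)$ is not identically zero. It has zero average, so it takes both signs. We deduce that $\phi>0$ on $J$, by the first integral in \eqref{ELy} where $w\ge1$ and by the second one where $0<w<1$. Hence $w$ is smooth on $J$, where it solves
\begin{equation}\label{ODE}
y\,\phi-\tau\,\dot\phi=F(w)\,.
\end{equation}
Let us define on $J$ the function
\[
H:=\nu\,\tau\,\dot\phi=\nu\,\big(y\,\phi-F(w)\big)\,.
\]
It tends to $0$ at both ends of $J$. Indeed $\nu$ tends to $0$ at $\pm\ell$, and $\phi(y_0)=F(w(y_0))=0$ if $y_0>-\ell$. Using $\dot\nu=-\,y\,\mu$ and \eqref{ODE}, we find that
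\begin{equation}\label{Hdot}
\dot H=\nu\,\dot w\,\big(\dot w^{p-2}-F'(w)\big)\,.
\end{equation}

\begin{lemma}\label{Lem:Convex}
The function $w$ is convex on $I$, and
\begin{equation}\label{Chebyshev}
\int_Iw^p\,\nu\,dy<\Sigma\int_Iw^p\,\mu\,dy\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Fprime}, the set $\{F'>0\}$ is an interval unbounded to the right, on which $F'$ is increasing. Suppose that $\{H<0\}$ has a component $(y_1,y_2)\subset J$. Then $\dot H(y_3)<0$ at some point $y_3\in(y_1,y_2)$, which means that $F'(w)>\dot w^{p-2}>0$ at $y_3$. On $(y_3,y_2)$, the function $\dot w$ decreases because $H<0$, and $F'(w)$ increases because $w$ does. By \eqref{Hdot}, $\dot H<0$ on $(y_3,y_2)$. This is impossible, because $H$ tends to $0$ at $y_2$. Hence $\ddot w\ge0$ on $J$. As $w$ is of class $C^1$ and vanishes on $I\setminus J$, it is convex on $I$.

The function $w^p$ is then convex on $I$ and strictly convex on $J$. Its even part is thus a nondecreasing and non-constant function of $|y|$. By Lemma~\ref{Lem:Kernel}, $\tau$ is a strictly decreasing function of $|y|$. Since $\mu$ is even, Chebyshev's integral inequality gives $\int_Iw^p\,\tau\,\mu<\int_Iw^p\,\mu\,\int_I\tau\,\mu$, which is \eqref{Chebyshev}.
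\end{proof}

\subsection{A rigidity result}\label{Sec:Rigidity}

The next lemma is the \emph{carr\'e du champ} computation. Apart from \eqref{r}, it is the only place where the condition $q\le p^\#$ is used.

\begin{lemma}\label{Lem:CDC}
Any monotone solution satisfies
\[
\int_I\dot w^p\,\nu\,dy\le c\int_Iw^{p-2}\,\dot w^2\,\nu\,dy\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an identity.} On $J$, we define
\[
B:=H\,\dot w-(q-1)\,G\,\frac{\dot w^{p+1}}w\,,\qquad t:=\frac{w\,\ddot w}{\dot w^2}\,,\qquad\kappa:=\frac G{\tau\,\nu}\,.
\]
From \eqref{Hdot} and $\dot G=-\,y\,\nu$, we get
\begin{multline*}
\dot B=\nu\,\big(\dot w^p-F'(w)\,\dot w^2\big)+(p-1)\,\nu\,\tau\,\dot w^{p-2}\,\ddot w^2\\
+(q-1)\,y\,\nu\,\frac{\dot w^{p+1}}w-(q-1)\,G\left((p+1)\,\frac{\dot w^p\,\ddot w}w-\frac{\dot w^{p+2}}{w^2}\right).
\end{multline*}
On the other hand, \eqref{Fprime} and \eqref{ODE} show that
\[
F'(w)\,\dot w^2=c\,w^{p-2}\,\dot w^2+(q-1)\left(y\,\frac{\dot w^{p+1}}w-(p-1)\,\tau\,\frac{\dot w^p\,\ddot w}w\right).
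\]
The terms which contain $y$ cancel, and we are left with
\begin{equation}\label{Identity}
\dot B=\nu\,\big(\dot w^p-c\,w^{p-2}\,\dot w^2\big)+\nu\,\tau\,\frac{\dot w^{p+2}}{w^2}\,Q(t,\kappa)\,,
\end{equation}
where
\[
Q(t,\kappa):=(p-1)\,t^2+(q-1)\,\big(p-1-(p+1)\,\kappa\big)\,t+(q-1)\,\kappa\,.
\]

\emph{Step 2: the sign of $Q$.} By Lemmas~\ref{Lem:Convex} and~\ref{Lem:Kernel}, we have $t\ge0$ and $0<\kappa\le\kappa_0:=D/(D+p')$. Since $Q$ is affine in $\kappa$ and $Q(t,0)\ge0$, it is enough to consider
\[
(D+p')\,Q(t,\kappa_0)=(p-1)\,(D+p')\,t^2-(q-1)\,(2\,D-p)\,t+(q-1)\,D\,.
\]
This is nonnegative for $t\ge0$ if $p\ge2\,D$. If $p<2\,D$, the discriminant is nonpositive if and only if
\[
q-1\le\frac{4\,(p-1)\,D\,(D+p')}{(2\,D-p)^2}=p^\#-1\,.
\]
Hence $Q(t,\kappa)\ge0$ on $J$.

\emph{Step 3: the boundary terms.} Since $\dot w$ is bounded, $H\,\dot w$ tends to $0$ at both ends of $J$. As $y\to\ell$, we have $G\to0$ and $w$ is bounded away from $0$, so that $B\to0$.

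To deal with $y_0$, we go back to the variable $x$. Let $x_0\in[-\pi/2,\pi/2)$ correspond to $y_0$. By \eqref{EL}, $u'(x)\to0$ as $x\downarrow x_0$, and for $x>x_0$ we have
\[
\big((u')^p\big)'=p'\,(d-1)\,(u')^p\,\tan x-p'\,F(u)\,u'\,.
\]
Near $x_0$, the function $\tan x$ is bounded from above and $F(u)$ is bounded. Gronwall's lemma gives $(u')^p\le C\,u$, that is, $\tau\,\dot w^p\le C\,w$ near $y_0$. Since $G\le\tau\,\nu$, we obtain
\[
0\le G\,\frac{\dot w^{p+1}}w\le C\,\nu\,\dot w\,.
\]
The right-hand side tends to $0$ as $y\downarrow y_0$, because $\nu\to0$ if $y_0=-\ell$ and $\dot w\to0$ otherwise.

Altogether, $B$ tends to $0$ at both ends of $J$. We conclude by integrating \eqref{Identity} on compact subintervals which exhaust $J$, and by noticing that $\dot w=0$ on $I\setminus J$.
\end{proof}

\begin{proposition}\label{Prop:Rigidity}
With $\lambda$ given by \eqref{lambda}, any monotone solution satisfies
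\[
\lambda\,\nrm{u'}p^{p-2}<c\,\nrm up^{p-2}\,.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:CDC} and H\"older's inequality with respect to $\nu\,dy$, we have
\[
\Big(\int_I\dot w^p\,\nu\,dy\Big)^{1-\frac2p}\le c\,\Big(\int_Iw^p\,\nu\,dy\Big)^{1-\frac2p}.
\]
With \eqref{Norms} and \eqref{Chebyshev}, this gives $\nrm{u'}p^{p-2}<c\,\Sigma^{1-2/p}\,\nrm up^{p-2}$, and $\Sigma^{1-2/p}=1/\lambda$.
\end{proof}

\subsection{The interpolation inequalities}\label{Sec:End}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The conclusion of Proposition~\ref{Prop:Rigidity} is incompatible with \eqref{cSmall}. By Proposition~\ref{Prop:Var}, we therefore have
\begin{equation}\label{OneD}
\nrm{u'}p^2>\lambda\,\E_q[u]\quad\mbox{for any non-constant }u\in\W\,.
\end{equation}
Using \eqref{PS}, we deduce that
\begin{equation}\label{Diameter}
\nrm{\nabla u}p^2\ge b^2\,\lambda\,\E_q[u]\quad\forall\,u\in\mathrm W^{1,p}(M)\,.
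\end{equation}
Equality forces $u_*$ to be constant. Then $\E_q[u]=0$ and $\nabla u=0$, so $u$ is constant. Letting $q\downarrow1$, we also obtain \eqref{Diameter} for $q=1$.

Now let $M=\Sp^d$. If $\varphi$ is smooth and has zero average, then $\nrm{1+\varepsilon\,\varphi}s^2=1+(s-1)\,\varepsilon^2\,\nrm\varphi2^2+O(\varepsilon^3)$, and this expansion can be differentiated with respect to $s$. Hence, for any $q$,
\[
\E_q[1+\varepsilon\,\varphi]=\varepsilon^2\,\nrm\varphi2^2+O(\varepsilon^3)\,.
\]
By density, no constant larger than $\ls$ is admissible in \eqref{Main} on $\Sp^d$, and \eqref{Diameter} shows that $\lambda\le\ls$. Conversely, $v$ is a function of the latitude with zero average, so that $\ls\le\lambda$. Thus $\lambda=\ls$, inequality \eqref{Main} holds, and it is optimal on $\Sp^d$. On any other manifold we have $b>1$, and \eqref{Diameter} improves the constant.
\end{proof}

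Since $|\nabla v|$ is not constant, we have $\ls>\nrm{\nabla v}2^2/\nrm v2^2\ge d$. Testing with a coordinate function of $\R^{d+1}$ gives $\ls<d+1$.

\section{Further results and consequences}\label{Sec:Further}

Throughout this section we assume that $p>2$.

\subsection{Metric measure spaces}

For a real number $d>1$, let us define $\ls$ as the constant $\lambda$ of \eqref{lambda}. Consider an essentially non-branching $\mathrm{CD}(d-1,d)$ space with a probability measure. On such a space the inequality $\nrm{u_*'}p\le\nrm{\nabla u}p$ holds for Lipschitz functions, with $|\nabla u|$ the local Lipschitz constant: see \cite{MS,NV}. Together with \eqref{OneD}, this gives the following result.

\begin{corollary}
Under the assumptions of Theorem~\ref{Thm:Main} on $p$ and $q$, inequality \eqref{Main} holds for all Lipschitz functions on such a space. The constant is optimal on the model space $(\overline X,m\,dx)$.
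\end{corollary}

\subsection{An Onofri type inequality}

If $p^\#=+\infty$, we can let $q\to+\infty$. The result is an $\mathrm L^p$ counterpart of the inequality of \cite{Onofri}.

\begin{corollary}
Assume that $p\ge2\,D$, which is the case if $p\ge3\,d-1$. Then
\[
\log\int_Me^h\,d\sigma-\int_Mh\,d\sigma\le\frac1{2\,\ls}\,\nrm{\nabla h}p^2\quad\forall\,h\in\mathrm W^{1,p}(M)\,,
\]
and the constant is optimal on $\Sp^d$.
\end{corollary}

\begin{proof}
Since $p>d$, the function $h$ is bounded. With $u=e^{h/q}$ and $q\to+\infty$, we have $q^2\,\nrm{\nabla u}p^2\to\nrm{\nabla h}p^2$ and
\[
q^2\,\E_q[u]\to2\,\Big(\log\int_Me^h\,d\sigma-\int_Mh\,d\sigma\Big)\,.
\]
Optimality follows by taking $h=\varepsilon\,v$ with $\varepsilon\to0$.
\end{proof}

\subsection{Optimal transport inequalities}

Let $W_s$ be the Wasserstein distance of order $s$. It is proved in \cite{OV} that the $\mathrm L^2$ logarithmic Sobolev inequality implies a transport inequality for $W_2$. Theorem~\ref{Thm:Main} gives the optimal constant on the sphere for every $s\in(1,2)$.

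\begin{corollary}
Let $s=p'$. For any probability density $f$ on $M$, we have
\[
W_s(f\,\sigma,\sigma)^2\le\frac2{\ls}\int_Mf\,\log f\,d\sigma\,,
\]
and the constant is optimal on $\Sp^d$.
\end{corollary}

\begin{proof}
We adapt the Hamilton--Jacobi argument of \cite{BGL}. For a Lipschitz function $h$, the Hopf--Lax solution
\[
h_t(\xi):=\inf_{\eta\in M}\Big(h(\eta)+\frac{\mathrm{dist}(\xi,\eta)^s}{s\,t^{s-1}}\Big)
\]
is Lipschitz in $(t,\xi)$ and solves $\partial_th_t+\frac1p\,|\nabla h_t|^p=0$ almost everywhere \cite[Chapter~22]{Villani}. Given $k>0$, let $f_t$ be the probability density proportional to $e^{\ls k\,t\,h_t}$, and set
\[
\Phi(t):=\frac1{\ls k\,t}\,\log\int_Me^{\ls k\,t\,h_t}\,d\sigma\,,\qquad Z(t):=\Big(\int_M|\nabla h_t|^p\,f_t\,d\sigma\Big)^{1/p}.
\]
By \eqref{Main} with $q=p$ and $u=f_t^{1/p}$, we have for almost every $t>0$
\[
\Phi'=\frac1{\ls k\,t^2}\int_Mf_t\,\log f_t\,d\sigma-\frac{Z^p}p\le\frac k2\,Z^2-\frac{Z^p}p\le\Big(\frac12-\frac1p\Big)\,k^{\frac p{p-2}}\,.
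\]
Moreover $\Phi(0^+)=\int_Mh\,d\sigma$, and Jensen's inequality gives
\[
\int_Mf\,h_1\,d\sigma\le\Phi(1)+\frac1{\ls k}\int_Mf\log f\,d\sigma\,.
\]
With $W=W_s(f\sigma,\sigma)$, Kantorovich duality now shows that
\[
\frac{W^s}s\le\frac1{\ls k}\int_Mf\,\log f\,d\sigma+\Big(\frac12-\frac1p\Big)\,k^{\frac p{p-2}}\,.
\]
If $W>0$, the choice $k=W^{2-s}$ gives the inequality.

On $\Sp^d$, take $f=1+\varepsilon\,v$. Its entropy is $\frac12\,\varepsilon^2\,\Sigma+o(\varepsilon^2)$, so that $W=O(\varepsilon)$. The function $v$ is of class $C^1$ on $\Sp^d$. Hence, for any $\delta>0$,
\[
v(\xi)-v(\eta)\le\big(|\nabla v(\eta)|+\delta\big)\,\mathrm{dist}(\xi,\eta)+C_\delta\,\mathrm{dist}(\xi,\eta)^s\,.
\]
Integrating against an optimal coupling, we get $\varepsilon\,\Sigma\le(\Sigma^{1/p}+\delta)\,W+C_\delta\,W^s$. Thus $\liminf_{\varepsilon\to0}W^2/\varepsilon^2\ge\Sigma^{2-2/p}=\Sigma/\ls$, which proves optimality.
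\end{proof}

\subsection{Keller--Lieb--Thirring estimates}

As in \cite{DEL} for $p=2$ and in \cite{DGM} on the circle, the interpolation inequalities are dual to estimates of the ground state energy.

\begin{corollary}
Assume that $p<q\le p^\#$ with $q$ finite, and let $\mathsf a_\star:=(\ls/(q-p))^{p/2}$. If $\mathsf a:=\nrm V{q/(q-p)}<\mathsf a_\star$, then any $u\in\mathrm W^{1,p}(M)$ satisfies
\[
\int_M\big(|\nabla u|^p-V\,|u|^p\big)\,d\sigma\ge-\,\mathsf a\,\Big(1-(\mathsf a/\mathsf a_\star)^{\frac2{p-2}}\Big)^{1-\frac p2}\int_M|u|^p\,d\sigma\,.
\]
On $\Sp^d$, the statement is false if $\mathsf a_\star$ is replaced by a larger number.
\end{corollary}

\begin{proof}
Let $\nrm up=1$, $A=\mathsf a_\star^{-2/p}$ and $z=\nrm{\nabla u}p^2$. Inequality \eqref{Main} reads $\nrm uq^2\le1+A\,z$. By H\"older's inequality, the left-hand side is at least $z^{p/2}-\mathsf a\,(1+A\,z)^{p/2}$. This function of $z$ is minimal when $A\,z/(1+A\,z)=(\mathsf a/\mathsf a_\star)^{2/(p-2)}$, and its minimum is the claimed bound.

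Conversely, suppose that the statement holds for some value of $\mathsf a_\star$. Given a non-constant $u$ with $\nrm up=1$, take $V$ proportional to $|u|^{q-p}$, with $\mathsf a$ such that $z=\nrm{\nabla u}p^2$ is the minimum point. We recover $\nrm uq^2\le1+A\,z$, so that the optimality of $\mathsf a_\star$ follows from that of $\ls$.
\end{proof}

\subsection{Near the critical exponent}

\begin{proof}[Proof of Proposition~\ref{Prop:Critical}]
Let $\Lambda_{p,q}$ be the optimal constant in \eqref{Main} on $\Sp^d$. It is the infimum of $\nrm{\nabla u}p^2/\E_q[u]$ over smooth functions with $|u|$ non-constant, so it is upper semicontinuous in $q$. Let $K$ be the optimal constant in the Euclidean inequality $\|u\|_{\mathrm L^{p^*}(\R^d)}\le K\,\|\nabla u\|_{\mathrm L^p(\R^d)}$. Test functions concentrating at a point give
\[
\Lambda_{p,p^*}\le(p^*-p)\,K^{-2}\,|\Sp^d|^{-2/d}\,.
\]
By Lemma~\ref{Lem:Sobolev}, the right-hand side is smaller than $d$. Hence $\Lambda_{p,q}<d<\ls$ for $q$ close to $p^*$.
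\end{proof}

\section{Concluding remarks and open questions}\label{Sec:Open}

Lemma~\ref{Lem:CDC} has a parabolic interpretation. The operator $L=\tau\,\partial_y^2-y\,\partial_y$ is, up to a factor, the linearization of the $p$-Laplacian at $v$. The lemma amounts to testing the equation with $w^{1-q}\,L(w^q)$, that is, to differentiating the deficit along the flow $\partial_t(w^q)=L(w^q)$. This flow is linear in $w^q$ and local, unlike the flow used in \cite{DGM}. At $p=2$ it is the heat flow, which explains why the Bakry--\'Emery exponent appears.

We do not determine the exact set of exponents $q$ for which $\ls$ is the optimal constant when $p<2\,D$, and we do not expect $p^\#$ to be the true threshold. If $2<p<d$, this set contains $[1,p^\#]$ and misses a neighbourhood of $p^*$. On $\Sp^2$, Theorem~\ref{Thm:Main} covers all exponents $q$ if $p\ge3+\sqrt3$, and it is natural to ask whether this remains true for every $p>2$.

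Proposition~\ref{Prop:Rigidity} deals with monotone functions of the latitude, which is enough for the inequalities. We do not know whether the same sharp bound holds for all positive solutions on $M$. Finally, the assumption $p>2$ is used in Lemma~\ref{Lem:Kernel}, in Lemma~\ref{Lem:Convex} and in the last H\"older inequality. The case $p<2$ would require a different argument.

\appendix

\section{Compactness and boundedness}\label{Sec:AppA}

\begin{lemma}\label{Lem:App}
Let $d\ge1$ and $r>p>2$ be such that $\frac1p-\frac1r<\frac1d$.
\begin{enumerate}
\item[(i)] We have $\nrm{u-u(0)}r\le C\,\nrm{u'}p$ on $\W$, and $\W$ is compactly embedded in $\mathrm L^r(m\,dx)$.
\item[(ii)] Let $u\in\W$ satisfy $m\,|u'|^{p-2}\,u'=\int_x^{\pi/2}f\,m$, where $\int_Xf\,m=0$ and $|f|\le C\,(1+|u|^{r-1})$. Then $u$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha$ with $\max\{0,d/p-1\}<\alpha<d/r$. By H\"older's inequality,
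\[
|u(x)-u(0)|\le\nrm{u'}p\,\Big|\int_0^xm^{-\frac1{p-1}}\Big|^{1/p'}\le C\,\nrm{u'}p\,(\cos x)^{-\alpha}\,,
\]
and $(\cos x)^{-\alpha}\in\mathrm L^r(m\,dx)$. A bounded sequence of $\W$ has a subsequence which converges locally uniformly, so (i) follows by dominated convergence.

For (ii), suppose that $|u|\le C\,(\cos x)^{-\alpha}$ for some $\alpha\in(0,d/r)$. Integrating $f\,m$ from the nearest end of $X$, we get $|u'|^{p-1}\le C\,(\cos x)^{1-\alpha\,(r-1)}$. If $\alpha\,(r-1)<p$, then $u$ is bounded. Otherwise, the bound on $u$ holds with $\alpha$ replaced by any number larger than
\[
\frac{\alpha\,(r-1)-p}{p-1}=\alpha-\frac{p-\alpha\,(r-p)}{p-1}\,.
\]
Since $\alpha\,(r-p)<d\,(r-p)/r<p$, each step decreases $\alpha$ by at least a fixed amount. The conclusion is reached after finitely many steps.
\end{proof}

\section{An estimate of the Sobolev constant}\label{Sec:AppB}

\begin{lemma}\label{Lem:Sobolev}
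If $2<p<d$, then $\rho^2:=(p^*-p)\,K^{-2}\,|\Sp^d|^{-2/d}/d<1$.
\end{lemma}

\begin{proof}
According to \cite{Aubin,Talenti},
\[
K^{-1}=\sqrt\pi\,d^{1/p}\,\Big(\frac{d-p}{p-1}\Big)^{1/p'}\left(\frac{\Gamma(d/p)\,\Gamma(1+d/p')}{\Gamma(d)\,\Gamma(1+d/2)}\right)^{1/d}.
\]
Using $p^*-p=p^2/(d-p)$, $|\Sp^d|=2\,\pi^{(d+1)/2}/\Gamma(\frac{d+1}2)$ and the duplication formula, we find that
\[
\rho^d=p^{d/p}\,(p')^{d/p'}\,\Big(1-\frac pd\Big)^{\frac{d\,(p-2)}{2\,p}}\,\frac{2^{1-d}}{p'}\,\frac{\Gamma(d/p)\,\Gamma(d/p')}{\Gamma(d/2)^2}\,.
\]
Let us write $\Gamma(t)=\sqrt{2\pi}\,t^{t-1/2}\,e^{-t+\theta(t)}$. By Binet's formula, $-1/(12\,t^2)\le\theta'(t)\le0$. We obtain
\[
d\,\log\rho=\frac12\,\log(p-1)+\frac{d\,(p-2)}{2\,p}\,\log\Big(1-\frac pd\Big)+\theta\Big(\frac dp\Big)+\theta\Big(\frac d{p'}\Big)-2\,\theta\Big(\frac d2\Big)\,.
\]
Now $\theta(d/p')\le\theta(d/2)$, $\theta(d/p)-\theta(d/2)\le(p-2)/(12\,d)$ and $\log(1-t)\le-\,t-t^2/2$ for $t\in(0,1)$. Therefore
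\[
d\,\log\rho\le\frac12\,\big(\log(p-1)-(p-2)\big)-\frac{(p-2)\,(3\,p-1)}{12\,d}<0\,.\qedhere
\]
\end{proof}

\end{document}
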